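\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\e}{\mathbf{e}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Short exponential sums with Mersenne numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

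\begin{abstract}
Kerr, M\'erai and Shparlinski found cancellation in exponential sums with the Mersenne numbers $M_p=2^p-1$, $p\le X$, when the modulus $m$ is a power of a fixed prime and $\log X\ge(\log m)^{2/3+\varepsilon}$. We lower the exponent $2/3$ to $1/2$ for almost all moduli, for almost all prime moduli, and for almost all small multiples of any prescribed integer, such as a prime power. The bounds are uniform in the numerator. We also extend the original estimate from prime powers to individual moduli with a small radical. The main new step is an entropy argument for the bilinear sums.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
Fix an integer $g\ge2$. For integers $a$ and $m\ge1$ put
$$
S_m(a;X)=\sum_{n\le X}\Lambda(n)\e_m(ag^n),\qquad \e_m(z)=\exp(2\pi iz/m),
$$
where $\Lambda$ is the von Mangoldt function. For $g=2$ these sums control the residues and the digits of the Mersenne numbers $M_p=2^p-1$, with $p$ prime.

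The bounds of~\cite{BCFS,BFGS} hold for a general modulus but need $X$ to be larger than $m^2$. Garaev and Shparlinski~\cite{GaSh} treat almost all prime moduli, with $X$ a little larger than $m$. For a prime modulus, the sum-product estimates of Bourgain~\cite{Bou} apply to the relevant sums over intervals of length $m^{\varepsilon}$.

Much shorter sums are accessible when $m=q^\gamma$ for a fixed odd prime $q\nmid g$. Building on Korobov~\cite{Kor}, Kerr, M\'erai and Shparlinski~\cite[Theorem~1.1]{KMS} prove that for $q\nmid a$ and $X\le m$,
\begin{equation}\label{eq:KMS}
S_m(a;X)\ll X^{1-c\rho^2}\log X,\qquad \rho=\frac{\log X}{\log m}.
\end{equation}
This is nontrivial for $\log X\ge(\log m)^{2/3+\varepsilon}$. It describes the $q$-ary digits of $M_p$, $p\le X$, up to position $(\log X)^{3/2-\varepsilon}$. The square of $\rho$, and with it the exponents $2/3$ and $3/2$, comes from Vinogradov's mean value theorem. Vandehey~\cite{Van} studies the corresponding sums over all integers when $m$ is composed of several fixed primes.

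We improve~\eqref{eq:KMS} in two directions. First, we replace $\rho^2$ by essentially $\rho$, and hence $2/3$ by $1/2$, for moduli $bm$ in which $b$ is arbitrary and $m$ avoids a sparse exceptional set. The factor $b$ may be $1$, or it may be a prime power far larger than $m$. Second, we prove~\eqref{eq:KMS} with absolute constants for an explicit class of moduli that may have many prime factors, none of them fixed.

One would most like to have the exponent $1/2$, or a smaller one, for the modulus $q^\gamma$ itself. We do not prove this: for that modulus our range is the same as in~\cite{KMS}. The average over $m$ is used only in Lemma~\ref{lem:regular}, to count solutions of certain congruences.

Counting such solutions on average over the modulus is a familiar device, see~\cite[Chapter~5]{KoSh}. It suffices for the linear sums in Vaughan's identity. The bilinear sums lead to two simultaneous congruences, and the average controls only one of them. As in~\cite{BGK,Bou}, we therefore pass to the set of large Fourier coefficients, which turns out to have small doubling. To rule out this possibility we use the entropy method of Gowers, Green, Manners and Tao~\cite{GGMT}. In particular, Proposition~\ref{prop:entropy} adapts an argument of Raghavan~\cite[Section~3]{Rag} to sets that are almost invariant under an automorphism.

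\subsection{Statement of results}

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ with the following property. Let $g\ge2$ and $b\ge1$ be integers and let $M\ge100$. For every integer $m\in(M/2,M]$ coprime to $g$, outside an exceptional set, we have
$$
S_{bm}(a;X)\ll X^{1-c\rho/(\log\log M)^2}\log X,\qquad \rho=\frac{\log X}{\log bm},
$$
for all $X$ and $a$ with
\begin{equation}\label{eq:range}
2\le X\le\exp\left(\frac{\log M}{(\log\log M)^4}\right)\qquad\text{and}\qquad\gcd(a,m)\le X.
\end{equation}
The exceptional set depends only on $g$, $b$ and $M$. It has $O(M/\log\log M)$ elements, of which
$$
O\left(M\exp\left(-c\log M/(\log\log M)^2\right)\right)
$$
are prime. The implied constants depend only on $g$.
\end{theorem}

In the range~\eqref{eq:range} we have $\rho\ll(\log\log M)^{-4}$, so the exponent saved is always of larger order than $\rho^2$. The choice $b=1$ covers almost all moduli and almost all prime moduli. The choice $b=q^\gamma$, $M=\exp(\gamma^{3/4})$ gives moduli $q^\gamma m=q^{\gamma+o(\gamma)}$ for which cancellation begins at $\log X=\gamma^{1/2+\varepsilon}$.

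\begin{cor}\label{cor:Mers}
Let $g=2$ and $\varepsilon>0$, and let $m$ be a non-exceptional integer in Theorem~\ref{thm:main}. If $X$ satisfies~\eqref{eq:range} and $\log X\ge(\log bm)^{1/2+\varepsilon}$, then
$$
\max_{\gcd(a,m)\le X^{1/2}}\left|\sum_{p\le X}\e_{bm}(aM_p)\right|\ll_\varepsilon X\exp\left(-(\log bm)^{\varepsilon}\right).
$$
\end{cor}

This yields an analogue of~\cite[Theorem~1.3]{KMS} for the quotients $\lfloor M_p/m\rfloor$, with $2$ in place of $3/2$. For a string $\omega$ of $s$ digits to base $q$, let $A_{r,m}(X,\omega)$ count the primes $p\le X$ for which $\lfloor M_p/m\rfloor$ shows $\omega$ in positions $r,\ldots,r-s+1$. The rightmost position is $0$.

\begin{theorem}\label{thm:digits}
Fix integers $q\ge2$ and $s\ge1$ and a real $\varepsilon\in(0,1)$. Put $M=X^{(\log\log X)^5}$. As $X\to\infty$, for all but $o(M)$ odd integers $m\in(M/2,M]$ we have
$$
A_{r,m}(X,\omega)=\left(q^{-s}+o(1)\right)\pi(X),
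$$
uniformly over strings $\omega$ of length $s$ and $s-1\le r\le(\log X)^{2-\varepsilon}$.
\end{theorem}

Our last result has no exceptional set. For $m$ coprime to $g$ define
$$
G=\prod_{q\mid m}q^{\min\{\nu_q(m),\,\nu_q(g^{2q-2}-1)\}},
$$
where $q$ runs over primes and $\nu_q$ is the $q$-adic valuation. Apart from the prime $2$ and the Wieferich primes to base $g$, this is the radical of $m$.

\begin{theorem}\label{thm:radical}
Let $m,g\ge2$, $\gcd(ag,m)=1$, $X\ge2$ and $Y=\min\{X,m\}$. If $G\le Y^{1/40000}$, then
$$
S_m(a;X)\ll X\exp\left(-c\frac{(\log Y)^3}{(\log m)^2}\right)\log X,
$$
where $c>0$ and the implied constant are absolute.
\end{theorem}

For $m=q^\gamma$ the number $G$ is bounded in terms of $g$ and $q$. Hence Theorem~\ref{thm:radical} contains~\cite[Theorem~1.1]{KMS}.

\section{Preliminaries}

\subsection{Notation}
The letter $p$ denotes a prime, $\ord_pg$ is the multiplicative order of $g$ modulo $p$, and $\Omega(m)$ counts the prime factors of $m$ with multiplicity. An \emph{interval} is a finite set of consecutive positive integers, and $[N]=\{1,\ldots,N\}$. We write $\Prob$ for probability, and $\E$ for an expectation or an average over a finite set. The symbols $O$, $\ll$ and $\gg$ have their usual meaning.

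In the proof of Theorem~\ref{thm:main} we may assume that $M$ is large in terms of $g$, since otherwise $X$ is bounded. We put
$$
L=\log M,\quad \lambda=\log L,\quad \Delta=c_0L/\lambda^2,\quad X_0=\exp(L/\lambda^4).
$$
Here $c_0\in(0,1)$ is a small absolute constant, chosen in the proof of Proposition~\ref{prop:binomial}.

\subsection{Sums over primes}

\begin{lemma}\label{lem:Vaughan}
Let $2\le Y\le X$, let $\delta\ge Y^{-1/20}$, and let $|f(n)|=1$ for all $n\ge0$. Call a pair $(t,j)$ good if
$$
\left|\sum_{n\in\cI}f(tn)\overline{f(jn)}\right|\le\delta\,\#\cI+Y^{1/5}
$$
for every interval $\cI$. Suppose that $(t,j)$ is good for all but at most $\delta K$ positive integers $t\le K$ in each of the following cases:
\begin{itemize}
\item $j=0$ and $1\le K\le X$;
\item $1\le j\le K$ and $Y^{1/4}\le K\le X$.
\end{itemize}
Then $\sum_{n\le X}\Lambda(n)f(n)\ll\delta^{1/6}X\log X$.
\end{lemma}

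\begin{proof}
We may assume that $\delta\le1$. Put $U=Y^{1/4}$. By Vaughan's identity in the form~\cite[Chapter~24, Equation~(6)]{Dav}, the sum is
$$
\ll U+\Sigma_1\log X+\Sigma_2^{1/2}X^{1/2}(\log X)^3,
$$
where
\begin{align*}
\Sigma_1&=\sum_{t\le U^2}\max_{w}\left|\sum_{w\le n\le X/t}f(tn)\right|,\\
\Sigma_2&=\max_{U\le w\le X/U}\ \max_{U\le j\le X/w}\ \sum_{U<t\le X/w}\left|\sum_{\substack{w<n\le2w\\ n\le X/t,\ n\le X/j}}f(tn)\overline{f(jn)}\right|.
\end{align*}
The first case of the hypothesis, applied on dyadic ranges of $t$, gives $\Sigma_1\ll\delta X\log X+Y^{7/10}$. The second, with $K=X/w$, gives $\Sigma_2\ll\delta X+XY^{1/5}/U\ll\delta X$. So the sum is $O(\delta^{1/2}X(\log X)^3)$. It is also $O(X)$, and a weighted geometric mean of these two bounds gives the result.
\end{proof}

\subsection{Congruences on average over the modulus}\label{sec:regular}
Call an integer $N$ \emph{admissible} if
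$$
(\log bM)^{1/2}\le\log N\le\log X_0.
$$
For such $N$ put
\begin{equation}\label{eq:param}
k=\left\lceil\frac{2L}{\log N}\right\rceil,\qquad h=\left\lceil\frac{4\log bM}{\log N}\right\rceil,\qquad\beta=\frac{\Delta}{k}.
\end{equation}
Then $k\le h\le N^{1/4}$ and
\begin{equation}\label{eq:beta}
\frac{c_0\log N}{3\lambda^2}\le\beta\le\frac{\log N}{\lambda^2}.
\end{equation}
In particular $\beta\to\infty$, $\beta=o(\log N)$ and $L=N^{o(1)}$ as $M\to\infty$.

For a tuple $\bu$ of positive integers write $P_\bu(y)=\sum_iy^{u_i}$. Given integers $t\ge1$ and $j\ge0$, we define three random integers.

First, let $Z_0=P_\bu(g^t)-P_\bv(g^t)$, where $\bu$ and $\bv$ are independent and uniform in $[N]^k$.

Next, split $[N]^h$ into at most $b^2$ classes according to the residues of $P_\bu(g^t)$ and $P_\bu(g^j)$ modulo $b$. Choose $\bu$ uniformly in $[N]^h$, choose $\bv$ uniformly in the class of $\bu$, and put
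$$
Z_1=\frac{P_\bu(g^t)-P_\bv(g^t)}{b},\qquad Z_2=\frac{P_\bu(g^j)-P_\bv(g^j)}{b}.
$$
Given the class, $Z_1$ is the difference of two independent copies of $\lfloor P_\bu(g^t)/b\rfloor$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:atom}
\Prob(Z_1\equiv z\bmod m)\le\Prob(m\mid Z_1)\qquad(z\in\Z).
\end{equation}

We call an integer $m\in(M/2,M]$ coprime to $g$ \emph{regular} if:
\begin{itemize}
\item[(i)] $\Omega(m)\le2\lambda$;
\item[(ii)] the largest divisor $m_0$ of $m$ composed of primes $p$ with $\ord_pg\le X_0^2$ satisfies $m_0\le M^{1/2}$;
\item[(iii)] for all admissible $N$ and all $1\le t\le X_0$, $0\le j\le X_0$, both $\Prob(m\mid Z_0)$ and $\Prob(m\mid Z_1)$ are at most $e^\Delta/M$.
\end{itemize}
Only (iii) depends on $b$.

\begin{lemma}\label{lem:regular}
Among the integers $m\in(M/2,M]$ coprime to $g$, only $O(M/\lambda)$ fail {\rm(i)} or {\rm(ii)}, and at most $X_0^5$ of these are prime. At most $Me^{-\Delta/2}$ satisfy {\rm(i)} and fail {\rm(iii)}.
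\end{lemma}

\begin{proof}
For (i) we use Tur\'an's bound $\sum_{m\le M}(\Omega(m)-\lambda)^2\ll M\lambda$.

For (ii), the primes with $\ord_pg\le X_0^2$ divide $\prod_{n\le X_0^2}(g^n-1)$, so there are at most $X_0^5$ of them. The sum of $(\log p)/(p-1)$ over any set of at most $X_0^5$ primes is $O(\log X_0)$. Hence $\sum_m\log m_0\ll M\log X_0$, and (ii) fails for $O(M/\lambda^4)$ integers.

For (iii), let $y\ge2$ be an integer. If $z$ is a sum of $n$ powers of $y$, the largest of them lies in $[z/n,z]$, which leaves at most $n$ choices for it. By induction, $P_\bu(y)=z$ has at most $n^nn!\le n^{2n}$ solutions $\bu\in[N]^n$. For $n\le N^{1/4}$ this is a proportion at most $N^{-n/2}$. Therefore
$$
\Prob(Z_0=0)\le N^{-k/2}\le1/M,
$$
and, summing over the classes,
$$
\Prob(Z_1=0)\le b^2N^{-h/2}\le1/M.
$$
A nonzero value of $Z_0$ or $Z_1$ has absolute value at most $hg^{X_0^2}$. It thus has fewer than $X_0^3-1$ prime factors, and at most $X_0^{6\lambda}$ divisors satisfying (i). It follows that
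$$
\sum_{m\text{ satisfying (i)}}\Prob(m\mid Z_i)\le1+\exp(6L/\lambda^3)\qquad(i=0,1).
$$
There are $O(X_0^3)$ triples $(N,t,j)$, so Markov's inequality finishes the proof.
\end{proof}

We also need polynomials that vanish at one power of $g$ and are far from vanishing at another. Put
$$
R=\lceil2\lambda\rceil,\qquad T=2^R,
$$
so that $2^T>M$ and $T\le L^2$. Fix a regular $m$, an admissible $N$ and $j\ge1$. By the pigeonhole principle, for every $x\in[N]$ we can fix a nonzero polynomial $w_x$ of degree less than $T$, with coefficients in $\{0,\pm1\}$, such that
\begin{equation}\label{eq:vanish}
w_x(g^{jx})\equiv0\bmod m.
\end{equation}
We say that $t$ is \emph{separated from $j$} if
\begin{equation}\label{eq:nonvanish}
\gcd\left(w_x(g^{tx}),m\right)\le M^{1/2}
\end{equation}
for all but at most $N^{1/2}$ values $x\in[N]$.

\begin{lemma}\label{lem:separated}
If $K\ge N$, then all but at most $KN^{-1/3}$ positive integers $t\le K$ are separated from $j$.
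\end{lemma}

\begin{proof}
If~\eqref{eq:nonvanish} fails, then by (ii) some prime $p\mid m$ with $\ord_pg>N^2$ divides $w_x(g^{tx})$. Fix $x$ and $p$. The order of $g^x$ modulo $p$ exceeds $N$, and $w_x$ is nonzero modulo $p$. So at most $T$ of any $N$ consecutive values of $t$ have this property. By (i), at most $N\cdot2\lambda\cdot2TK/N=4\lambda TK$ pairs $(t,x)$ violate~\eqref{eq:nonvanish}. Finally, $4\lambda TKN^{-1/2}\le KN^{-1/3}$.
\end{proof}

\subsection{Entropy and almost invariant sets}
In this subsection all random variables take values in a finite abelian group $\cG$, and $H$ is the Shannon entropy. The \emph{Ruzsa distance} is
$$
d[A;B]=H(A'-B')-\tfrac12H(A)-\tfrac12H(B),
$$
where $A'$ and $B'$ are independent copies of $A$ and $B$. We use the following standard facts, see~\cite[Appendix~A]{GGMT}. Adding an independent variable does not decrease entropy. The distance $d$ is nonnegative and satisfies the triangle inequality. For independent $A,B,C$ we have the Kaimanovich--Vershik inequality
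\begin{equation}\label{eq:KV}
H(A+B+C)-H(A+B)\le H(B+C)-H(B).
\end{equation}

We also use the fibring inequality of~\cite[Section~4]{GGMT}. Let $A_1,A_2,B_1,B_2$ be independent. Let $\widetilde A$ be $A_1$ conditioned on the value of $A_1+A_2$, and let $\widetilde B$ be $B_1$ conditioned on the value of $B_1+B_2$. Averaging over these values, we have
\begin{gather}
H(A_1+A_2)+\E H(\widetilde A)=H(A_1)+H(A_2),\label{eq:chain}\\
d[A_1+A_2;B_1+B_2]+\E\, d[\widetilde A;\widetilde B]\le d[A_1;B_1]+d[A_2;B_2].\label{eq:fibring}
\end{gather}
Indeed,~\eqref{eq:chain} is the chain rule. For~\eqref{eq:fibring}, apply~\eqref{eq:chain} to the three pairs $(A_1,A_2)$, $(B_1,B_2)$ and $(A_1-B_1,A_2-B_2)$, and note that
$$
H(A_1-B_1\mid A_1+A_2-B_1-B_2)\ge H(A_1-B_1\mid A_1+A_2,\,B_1+B_2).
$$

The point of the next result is that the loss is only polylogarithmic in the degree of $w$.

\begin{proposition}\label{prop:entropy}
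Let $\sigma$ be an automorphism of $\cG$, let $R\ge7$ be an integer and let $\eta>0$. Put
$$
\cF=\left(1,\sigma,\sigma^2,\sigma^4,\ldots,\sigma^{2^{R-1}}\right).
$$
Suppose that $\cV\subseteq\cG$ is nonempty and $\#(\cV-\varphi\cV)\le e^D\#\cV$ for all $\varphi\in\cF$. Then there is a random variable $A$ with values in $\cV$ such that
$$
H(A)\ge\log\#\cV-4RD/\eta
$$
and, for an independent copy $A'$ of $A$,
$$
H(A+w(\sigma)A')\le\log\#\cV+16R^2D+\left(8R\eta+\tfrac1{64}\right)\log\#\cG
$$
for every polynomial $w$ of degree less than $2^R$ with coefficients in $\{0,\pm1\}$.
\end{proposition}

\begin{proof}
Define
\begin{align*}
\Theta(A,B)&=\sum_{\varphi\in\cF}\left(d[A;\varphi B]+d[B;\varphi A]\right),\\
\Psi(A,B)&=\Theta(A,B)-\eta\left(H(A)+H(B)\right).
\end{align*}
By compactness, we may choose $(A,B)$ to minimise $\Psi$ among pairs with values in $\cV$. Comparison with the uniform distribution on $\cV$ gives
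$$
\Theta(A,B)+\eta\left(2\log\#\cV-H(A)-H(B)\right)\le4RD.
$$
This proves the lower bound for $H(A)$, and shows that $\Theta(A,B)\le4RD$.

Consider pairs of the form
\begin{equation}\label{eq:sums}
A^*=\sum_{i=1}^n\psi_iA_i,\qquad B^*=\sum_{i=1}^n\psi_iB_i,
\end{equation}
where $A_i$ and $B_i$ are independent copies of $A$ and $B$, and each $\psi_i$ is plus or minus a power of $\sigma$. We claim that $\Psi(A^*,B^*)\le\Psi(A,B)$.

For $n=1$ there is equality, because $\psi_1$ is an automorphism that commutes with every $\varphi\in\cF$. Now append one more term $\psi$. Let $\widetilde A$ be $A$ conditioned on $\psi A+A^*$, and define $\widetilde B$ in the same way. Applying~\eqref{eq:fibring} to each term of $\Theta$, and~\eqref{eq:chain} to the entropies, we get
$$
\Psi(\psi A+A^*,\psi B+B^*)+\E\Psi(\widetilde A,\widetilde B)\le\Psi(A,B)+\Psi(A^*,B^*).
$$
The variables $\widetilde A$ and $\widetilde B$ take values in $\cV$, so $\Psi(\widetilde A,\widetilde B)\ge\Psi(A,B)$. The claim follows by induction.

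The claim gives $\Theta(A^*,B^*)\le\vartheta$, where $\vartheta=4RD+2\eta\log\#\cG$. Hence for $\varphi\in\cF$,
$$
d[A^*;\varphi A^*]\le d[A^*;B^*]+d[B^*;\varphi A^*]\le\vartheta.
$$
In other words, subtracting from $A^*$ an independent copy of $\varphi A^*$ raises the entropy by at most $\vartheta$. The result is again a sum as in~\eqref{eq:sums}.

Start from $A$ and perform this step once for each member of $\cF$. Write $T=2^R$. We obtain a symmetric random variable $C$, which is the sum of independent copies of $\sigma^iA$ and $-\sigma^iA$ for $0\le i<T$. Let $C^{(n)}$ be the sum of $n$ independent copies of $C$. A further $2R+6$ steps with $\varphi=1$ produce $C^{(64T^2)}$. We have made $3R+7\le4R$ steps in all, so
\begin{equation}\label{eq:slow}
H\left(C^{(64T^2)}\right)\le\log\#\cV+4R\vartheta.
\end{equation}

By~\eqref{eq:KV}, the increments $H(C^{(n+1)})-H(C^{(n)})$ do not increase with $n$. The increment at $n=64T$ is therefore at most $(\log\#\cG)/(64T)$. Let $W_0,\ldots,W_{T-1}$ be copies of $C^{(64T)}$, independent of each other and of $A'$. Let $\epsilon_i$ be the coefficients of $w$, and put $Y_i=\epsilon_i\sigma^iA'+W_i$. The variable $\epsilon_i\sigma^iA'$ is either zero or distributed as an independent summand of $C$. So the mutual information satisfies
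$$
I(A';Y_i)=H(Y_i)-H(W_i)\le\frac{\log\#\cG}{64T}.
$$
The $Y_i$ are conditionally independent given $A'$. Thus, with $W=\sum_iW_i$,
$$
H(w(\sigma)A'+W)-H(W)=I\Big(A';\sum_iY_i\Big)\le\sum_iI(A';Y_i)\le\frac{\log\#\cG}{64}.
$$
Finally, $W$ is distributed as $C^{(64T^2)}$ and has a copy of $A$ as an independent summand. Hence $H(A+w(\sigma)A')\le H(W+w(\sigma)A')$, and~\eqref{eq:slow} completes the proof.
\end{proof}

\subsection{Sums with two exponential functions}
We use two results on finite subsets of an abelian group, see~\cite[Chapter~2]{TaVu}. The first is Ruzsa's inequality
\begin{equation}\label{eq:Ruzsa}
\#(\mathcal A-\mathcal C)\,\#\mathcal B\le\#(\mathcal A-\mathcal B)\,\#(\mathcal B-\mathcal C).
\end{equation}
The second is the Balog--Szemer\'edi--Gowers theorem. It states that if $K\ge2$ and $x_1-x_2=x_3-x_4$ has at least $(\#\cU)^3/K$ solutions in $\cU$, then some $\cV\subseteq\cU$ satisfies $\#\cV\ge K^{-O(1)}\#\cU$ and $\#(\cV-\cV)\le K^{O(1)}\#\cV$.

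\begin{proposition}\label{prop:binomial}
Let $m$ be regular, let $N$ be admissible and let $\gcd(a,m)\le X_0$. Let $1\le t\le X_0$ and $0\le j\le X_0$, where either $j=0$ or $t$ is separated from $j$. Then for every interval $\cI$ with $\#\cI\ge N^2$,
$$
\left|\E_{n\in\cI}\,\e_{bm}\left(a(g^{tn}-g^{jn})\right)\right|\le2e^{-\beta/(4h)},
$$
where $\beta$ and $h$ are given by~\eqref{eq:param}.
\end{proposition}

\begin{proof}
Suppose not. The implied constants in this proof are absolute and do not depend on $c_0$. Put $y_1=g^t$, $y_2=g^j$ and $\cG=(\Z/m\Z)^2$. For $z=(z_1,z_2)\in\cG$ define
$$
\Phi(z)=\E_{n\in\cI}\,\e_m(z_1y_1^n+z_2y_2^n),\qquad\sigma z=(y_1z_1,y_2z_2),
$$
and let
$$
\cU_s=\{z\in\cG:\ |\Phi(z)|\ge e^{-s\beta}\}.
$$
Shifting $\cI$ by $u\in[N]$ changes the average of a function bounded by $1$ by at most $2/N$. By~\eqref{eq:beta}, this is negligible compared with $e^{-6\beta}$. In particular,
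\begin{equation}\label{eq:invariant}
\sigma^u\cU_1\subseteq\cU_2\qquad(u\in[N]).
\end{equation}

\emph{Step 1: the fibres of $\cU_5$ are small.}
Fix $z_2$. If $(z_1,z_2)\in\cU_5$, then shifting and H\"older's inequality give
$$
\E_{n\in\cI}\left|\E_{u\in[N]}\,\e_m(z_1y_1^{n+u}+z_2y_2^{n+u})\right|^{2k}\ge e^{-12k\beta}=e^{-12\Delta}.
$$
By orthogonality and (iii), the sum of the left side over all $z_1$ is at most $m\,\Prob(m\mid Z_0)\le e^\Delta$. Therefore
\begin{equation}\label{eq:fibre}
\#\{z_1:\ (z_1,z_2)\in\cU_5\}\le e^{13\Delta}.
\end{equation}
If $j\ge1$, the same holds with the coordinates interchanged.

\emph{Step 2: the set $\cU_1$ is large.}
Let
$$
F(n)=\E_{u\in[N]}\,\e_{bm}\left(a(y_1^{n+u}-y_2^{n+u})\right).
$$
Our assumption gives $\E_{n\in\cI}|F(n)|\ge e^{-\beta/(4h)}$, and so $\E_{n\in\cI}|F(n)|^{2h}\ge e^{-\beta/2}$. Expand $F(n)^h$ as an average over $\bu\in[N]^h$, and apply the Cauchy--Schwarz inequality over the classes of Section~\ref{sec:regular}. This yields
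$$
|F(n)|^{2h}\le\E\,\e_m(aZ_1y_1^n-aZ_2y_2^n).
$$
Hence $\E\,\Phi(aZ_1,-aZ_2)\ge e^{-\beta/2}$, and $(aZ_1,-aZ_2)$ lies in $\cU_1$ with probability at least $e^{-\beta}$. By~\eqref{eq:atom}, (iii) and $\gcd(a,m)\le e^\Delta$, each value of $aZ_1$ modulo $m$ has probability at most $e^{2\Delta}/M$. So $(aZ_1,-aZ_2)$ takes at least $Me^{-3\Delta}$ values in $\cU_1$.

If $j=0$, then $Z_2=0$, and this contradicts~\eqref{eq:fibre}. From now on $j\ge1$, and we have
\begin{equation}\label{eq:sizes}
Me^{-3\Delta}\le\#\cU_1\le\#\cU_5\le Me^{13\Delta}.
\end{equation}

\emph{Step 3: an almost invariant set with small doubling.}
Let $z,z'$ be independent and identically distributed in $\cU_2$. For suitable complex numbers $\theta(z)$ of modulus one,
$$
e^{-2\beta}\le\E_{n\in\cI}\,\E_z\,\theta(z)\e_m(z_1y_1^n+z_2y_2^n).
$$
The Cauchy--Schwarz inequality gives $\E|\Phi(z-z')|\ge e^{-4\beta}$, and thus
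\begin{equation}\label{eq:positive}
\Prob(z-z'\in\cU_5)\ge e^{-5\beta}.
\end{equation}

Take $z$ uniform in $\cU_1$. By~\eqref{eq:sizes} and~\eqref{eq:positive}, the number of solutions of $x_1-x_2=x_3-x_4$ in $\cU_1$ is at least
$$
e^{-10\beta}(\#\cU_1)^4/\#\cU_5\ge e^{-26\Delta}(\#\cU_1)^3.
$$
So there is a set $\cV\subseteq\cU_1$ with
\begin{equation}\label{eq:V}
\log\#\cV=L+O(\Delta)\qquad\text{and}\qquad\#(\cV-\cV)\le e^{O(\Delta)}\#\cV.
\end{equation}

By~\eqref{eq:invariant}, we may also apply~\eqref{eq:positive} to $z=\sigma^uv$, with $(u,v)$ uniform in $[N]\times\cV$. We find $u_0\in[N]$ and a set $\cE\subseteq[N]$ with $\#\cE\ge e^{-6\beta}N$ such that
$$
\Prob_{v,v'\in\cV}\left(\sigma^uv-\sigma^{u_0}v'\in\cU_5\right)\ge e^{-6\beta}\qquad(u\in\cE).
$$
For each $u\in\cE$, some translate of $\sigma^{u_0}\cV$ therefore meets $\sigma^u\cV$ in at least
$$
e^{-6\beta}(\#\cV)^2/\#\cU_5\ge e^{-O(\Delta)}\#\cV
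$$
points. Taking this intersection as $\mathcal B$ in~\eqref{eq:Ruzsa} and using~\eqref{eq:V}, we get $\#(\sigma^u\cV-\sigma^{u_0}\cV)\le e^{O(\Delta)}\#\cV$. Another use of~\eqref{eq:Ruzsa}, with $\mathcal B=\sigma^{u_0}\cV$, gives
\begin{equation}\label{eq:twisted}
\#(\cV-\sigma^u\cV)\le e^{O(\Delta)}\#\cV\qquad(u\in\cE-\cE).
\end{equation}

\emph{Step 4: the choice of $x$.}
Consider the map
$$
(u_1,\ldots,u_R,x)\mapsto(u_i-2^{i-1}x)_{i=1}^R
$$
from $\cE^R\times[\lfloor N/2^R\rfloor]$ to $(-N,N]^R$. By~\eqref{eq:beta}, one of its fibres has at least
$$
(e^{-6\beta}/2)^R\lfloor N/2^R\rfloor=N^{1-o(1)}
$$
elements, and these have distinct last coordinates. Taking differences, we obtain $N^{1-o(1)}$ values $x\in[N]$ such that $2^ix\in\cE-\cE$ for all $0\le i<R$. Since $t$ is separated from $j$, we can choose one of them that satisfies~\eqref{eq:nonvanish}.

\emph{Step 5: the contradiction.}
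By~\eqref{eq:twisted}, Proposition~\ref{prop:entropy} applies to $\cV$ and the automorphism $\sigma^x$, with $D=O(\Delta)$ and $\eta=1/(1000R)$. Note that $R^2\Delta=O(c_0L)$ and $\log\#\cG\le2L$. We obtain a random variable $A=(A_1,A_2)$ in $\cV$ with $H(A)\ge(1-O(c_0))L$ and
\begin{equation}\label{eq:upper}
H\left(A+w_x(\sigma^x)A'\right)\le(1.05+O(c_0))L.
\end{equation}

By Step~1, both $H(A_1)$ and $H(A_2)$ are at least $H(A)-13\Delta$. By~\eqref{eq:vanish},
$$
A+w_x(\sigma^x)A'=\left(A_1+w_x(y_1^x)A_1',\ A_2\right).
$$
By~\eqref{eq:nonvanish}, multiplication by $w_x(y_1^x)$ modulo $m$ has a kernel of size at most $M^{1/2}$. Consequently
$$
H\left(A+w_x(\sigma^x)A'\right)\ge H(A_2)+H(A_1)-L/2\ge(1.5-O(c_0))L.
$$
This contradicts~\eqref{eq:upper} once $c_0$ is a sufficiently small absolute constant.
\end{proof}

\subsection{Double sums with polynomials}
The two results below are needed only for Theorem~\ref{thm:radical}, and we state them in the form used in~\cite{KMS}. Let $N_{r,k}(P)$ be the number of solutions in $[P]^{2r}$ of
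$$
x_1^i+\cdots+x_r^i=x_{r+1}^i+\cdots+x_{2r}^i\qquad(1\le i\le k).
$$

\begin{lemma}[{Ford~\cite[Theorem~3]{Ford}}]\label{lem:Ford}
For each integer $k\ge129$ there is an integer $r\in[2k^2,4k^2]$ such that for all $P\ge1$,
$$
N_{r,k}(P)\le k^{3k^3}P^{2r-k(k+1)/2+k^2/1000}.
$$
\end{lemma}

\begin{lemma}[{Korobov~\cite[Lemma~3]{Kor}}]\label{lem:Kor}
Let $b_1,\ldots,b_k\in\Z$ and $d_i=m/\gcd(b_i,m)$. For every positive integer $r$, the sum $W=\sum_{x,y=1}^P\e_m(b_1xy+\cdots+b_kx^ky^k)$ satisfies
$$
|W|^{2r^2}\le(64r^2\log3m)^{k/2}P^{4r^2-2r}N_{r,k}(P)\prod_{i=1}^k\min\left\{P^i,P^id_i^{-1/2}+d_i^{1/2}\right\}.
$$
\end{lemma}

\section{Proofs of Main Results}

\subsection{Proof of Theorem~\ref{thm:main}}
The exceptional set consists of the integers that are not regular. Its size is bounded by Lemma~\ref{lem:regular}.

Let $m$ be regular and put $N=\lfloor X^{1/10}\rfloor$. If $N$ is not admissible, then $\rho\log X\ll1$ and the bound is trivial. Otherwise let $f(n)=\e_{bm}(ag^n)$ and
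$$
\delta=\max\left\{2e^{-\beta/(4h)},\,N^{-1/3}\right\}.
$$
A sum over an interval shorter than $N^2$ is at most $X^{1/5}$. So Proposition~\ref{prop:binomial} and Lemma~\ref{lem:separated} verify the hypothesis of Lemma~\ref{lem:Vaughan} with $Y=X$. By~\eqref{eq:param} and~\eqref{eq:beta},
$$
\frac{\beta}{h}\gg\frac{(\log N)^2}{\lambda^2\log bM}\gg\frac{\rho\log X}{\lambda^2},
$$
and the result follows. \qed

\subsection{Proofs of Corollary~\ref{cor:Mers} and Theorem~\ref{thm:digits}}
In the setting of Corollary~\ref{cor:Mers}, Theorem~\ref{thm:main} gives, for $X^{1/2}\le X'\le X$,
$$
S_{bm}(a;X')\ll X\exp\left(-\frac{c(\log bm)^{2\varepsilon}}{4\lambda^2}\right)\log X\ll_\varepsilon X\exp\left(-(\log bm)^\varepsilon\right).
$$
The terms with $n\le X^{1/2}$ and the proper prime powers contribute $O(X^{1/2})$. The corollary follows by partial summation.

For Theorem~\ref{thm:digits}, note that $X\le X_0$ when $X$ is large. Conditions (i) and (ii) do not involve $b$. By Lemma~\ref{lem:regular}, all but
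$$
O\left(M/\lambda+(\log X)^2Me^{-\Delta/2}\right)=o(M)
$$
odd integers $m\in(M/2,M]$ are therefore regular for every $b=q^{r+1}$ with $r\le(\log X)^{2-\varepsilon}$. For these $m$ and $b$ we have
$$
(\log bm)^{1/2+\varepsilon/5}\le\log X\le\log bm.
$$
Corollary~\ref{cor:Mers} then gives
$$
\sum_{p\le X}\e_{bm}(aM_p)\ll_\varepsilon X\exp\left(-(\log X)^{\varepsilon/5}\right)\qquad(1\le a\le\log X).
$$
By the Erd\H{o}s--Tur\'an inequality~\cite[Theorem~1.21]{DrTi}, the fractional parts of $M_p/(mq^{r+1})$, $p\le X$, have discrepancy $o(1)$, uniformly in $r$. The string $\omega$ occupies positions $r,\ldots,r-s+1$ of $\lfloor M_p/m\rfloor$ exactly when this fractional part lies in a certain interval of length $q^{-s}$. This proves the theorem. \qed

\subsection{Proof of Theorem~\ref{thm:radical}}
We follow the method of~\cite{Kor,KMS}, treating all primes $q\mid m$ together. The letters $k$ and $r$ are now used as in Lemma~\ref{lem:Ford}. We may assume that $Y$ is large. Put
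$$
k=\left\lceil\frac{200\log m}{\log Y}\right\rceil,\qquad Q=m^{1/k},\qquad P=\lceil Q^4\rceil,
$$
and let $\kappa$ be the radical of $m$. Then $Y^{1/201}\le Q\le Y^{1/200}$ and $\kappa\le G\le Q^{1/160}$.

For $n\ne0$, let $n_*$ be the largest divisor of $n$ composed of primes dividing $m$. The number of positive $n\le K$ with $n_*>Q^{1/20}$ is at most
$$
KQ^{-1/40}\prod_{q\mid m}(1-q^{-1/2})^{-1}\le KQ^{-1/40}\kappa^2\le KQ^{-1/80}.
$$
So, in each case of Lemma~\ref{lem:Vaughan}, all but $O(KQ^{-1/80})$ values $t\le K$ satisfy
\begin{equation}\label{eq:typical}
t\ne j\qquad\text{and}\qquad t_*(t-j)_*\le Q^{1/10}.
\end{equation}
Fix such a pair $(t,j)$.

Write $\gamma_q=\nu_q(m)$ and
$$
\tau=2\prod_{q\mid m}(q-1)q^{\lceil\gamma_q/k\rceil}\le2\kappa^2Q.
$$
For $q\mid m$ let $\theta_q$ be the $q$-adic logarithm of $g^\tau$. Its valuation is
$$
e_q=\nu_q(g^\tau-1)=\nu_q(g^{2q-2}-1)+\nu_q(\tau/2).
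$$
Therefore
\begin{equation}\label{eq:eq}
e_q\ge\gamma_q/k+1\qquad\text{and}\qquad\prod_{q\mid m}q^{\min\{e_q,\gamma_q\}}\le G^3Q.
\end{equation}
In particular $\nu_q(\theta_q^i/i!)\ge i\gamma_q/k$ for every $i$. Expand the $q$-adic exponential and use the Chinese remainder theorem. For each $n$ we find integers $b_i$ such that
$$
a\left(g^{t(n+\tau z)}-g^{j(n+\tau z)}\right)\equiv\sum_{i=0}^kb_iz^i\bmod m\qquad(z=0,1,\ldots),
$$
where
$$
b_i\equiv a\,\frac{\theta_q^i}{i!}\,\xi_i\bmod q^{\gamma_q},\qquad\xi_i=g^{tn}t^i-g^{jn}j^i.
$$

Since $\xi_{i+1}-j\xi_i=g^{tn}t^i(t-j)$, for each $q\mid m$ we have
$$
\min\{\nu_q(\xi_i),\nu_q(\xi_{i+1})\}\le i\,\nu_q(t)+\nu_q(t-j).
$$
Let $d_i=m/\gcd(b_i,m)$. For $2\le i+1\le k/2$, it follows from~\eqref{eq:typical} and~\eqref{eq:eq} that
$$
d_id_{i+1}\ge m\left(G^3Q^{11/10}\right)^{-(i+1)}\ge mQ^{-3k/5}=m^{2/5}.
$$
There are at least $k/9$ disjoint pairs $(i,i+1)$ in $[k/4,k/2]$, and $d_i\le m\le P^i$ in this range. Hence the product in Lemma~\ref{lem:Kor} is at most $2^kP^{k(k+1)/2}m^{-k/45}$.

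We also have $P^{k^2/1000}\le2^{k^2}m^{k/250}$ and $\log3m\le m^{1/100}$. With $r$ from Lemma~\ref{lem:Ford}, the double sum in Lemma~\ref{lem:Kor} thus satisfies
$$
|W|^{2r^2}\le(8r)^k2^{k^2+k}k^{3k^3}P^{4r^2}m^{-k/100},
$$
and so $W\ll P^2m^{-1/(3200k^3)}$.

Now average the sum over $n\in\cI$ over the shifts $n\mapsto n+\tau xy$, where $x,y\in[P]$. As $\tau P^2\ll Q^{10}\le Y^{1/20}$, we obtain
$$
\sum_{n\in\cI}\e_m\left(a(g^{tn}-g^{jn})\right)\ll m^{-1/(3200k^3)}\#\cI+Y^{1/20}.
$$
Since $m^{-1/(3200k^3)}\ge Q^{-1/80}$, Lemma~\ref{lem:Vaughan} applies with $\delta\ll m^{-1/(3200k^3)}$. It remains to note that $k^{-3}\log m\gg(\log Y)^3/(\log m)^2$. \qed

\end{document}
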